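\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setenumerate[1]{label={(\roman*)}}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\title{On the signature and slice genus of knots with given arc index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A link with a grid diagram of size~$n$ can have signature and slice genus of order~$n^2$. We show that both are determined by the writhe~$w$ of the diagram, up to an almost linear error. Using Kashaev's matrix, we prove that the Levine-Tristram signature at~$e^{2\pi i\theta}$ equals $-2\theta(1-\theta)w+O(n\log n)$, and we show that this error term is optimal. We also prove that the link is $O(n\log^2n)$ band moves away from a torus link. As a consequence, the slice genus of every knot of arc index~$\alpha$ is half the absolute value of its Rasmussen invariant up to~$O(\alpha\log^2\alpha)$, and a random grid knot has almost linear slice genus.
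\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let~$L$ be an oriented link in~$S^3$ and let~$V$ be a Seifert matrix for~$L$. For~$\omega\in S^1\setminus\{1\}$, the \emph{Levine-Tristram signature}~$\sigma_L(\omega)$~\cite{Lev,Tri} is the signature of the Hermitian matrix
\[
H(\omega)=(1-\omega)V+(1-\overline\omega)V^T\,.
\]
We write~$\sigma(L)=\sigma_L(-1)$, so that the positive trefoil has~$\sigma=-2$. For a knot~$K$, both~$|\sigma(K)|$ and the absolute value of the Rasmussen invariant~$s(K)$ are lower bounds for~$2g_4(K)$, twice the smooth \emph{slice genus}~\cite{Mur,Ras}. These bounds need not agree with each other, and neither of them needs to be sharp.

Kashaev~\cite{Kas} found a way to read the signature off a diagram~$D$. Turn a crossing~$c$ so that both strands point upwards, list the regions around it in the order top, left, bottom, right, and set
\begin{equation}
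\label{eq:tau}
\tau_c=\sgn(c)\begin{pmatrix}
2x^2-1 & x & 1 & x\\ x & 1 & x & 1\\ 1 & x & 2x^2-1 & x\\ x & 1 & x & 1
\end{pmatrix}.
\end{equation}
Adding up these contributions gives a symmetric matrix~$\tau_D[x]$ with one row for each region of~$D$. With~$w(D)$ the writhe, Kashaev conjectured that
\begin{equation}
\label{eq:Kashaev}
2\sigma_L(e^{2\pi i\theta})=\sign\tau_D[\cos\pi\theta]-w(D)\qquad\text{for all }\theta\in(0,1)\,.
\end{equation}
Cimasoni and Ferretti~\cite{CF} proved this for~$\theta=1/2$ and for definite knots. Liu~\cite{Liu} proved it for all diagrams and all~$\theta$, and a multivariable version was then obtained in~\cite{CFL}. Unlike a Seifert matrix, $\tau_D$ is local. We use this feature to find out what the signature of a large link looks like.

\medskip

The size of a link will be measured as follows. A \emph{grid diagram} of size~$n$ is a link diagram made of~$n$ vertical and~$n$ horizontal segments, no two on the same line, in which vertical segments pass over horizontal ones. Every link has such a diagram, and the least possible~$n$ is its \emph{arc index}~$\alpha$~\cite{Cro}. The natural scale for the invariants above is~$n^2$: the torus knot~$T(r,r+1)$ has arc index~$2r+1$, slice genus~$r(r-1)/2$, and signature close to~$-r^2/2$.

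The \emph{band distance}~$d(L,L')$ is the least number of oriented band moves needed to turn~$L$ into~$L'$, where split unknots can be added or removed at no cost. For~$v\in\Z$ and~$r=\lfloor\sqrt{|v|}\rfloor$, let~$Q(v)$ be the torus link~$T(r,r)$ if~$v\ge0$, and its mirror image if~$v<0$. Throughout the article, $C$ denotes an absolute constant whose value may change from line to line.

\begin{thm}
\label{thm}
Let~$L$ be an oriented link with a grid diagram of size~$n$ and writhe~$w$.
\begin{enumerate}
\item For all~$\theta\in(0,1)$, we have
\[
\big|\sigma_L(e^{2\pi i\theta})+2\theta(1-\theta)\,w\big|\le C\,n\log n\,.
\]
\item We have~$d(L,Q(w))\le C\,n\log^2n$.
\item The error term in~(i) is optimal. For each~$\omega\in S^1\setminus\{1\}$, there is~$c>0$ such that for all large~$n$, some knot~$K$ with a grid diagram of size at most~$n$ and writhe zero satisfies~$\sigma_K(\omega)\ge c\,n\log n$.
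\end{enumerate}
\end{thm}

The writhe of a grid diagram of a knot is within~$n$ of its Rasmussen invariant, so the theorem can be stated without reference to a diagram.

\begin{cor}
\label{cor:knots}
Every knot~$K$ of arc index~$\alpha$ satisfies
\[
\big|\sigma_K(e^{2\pi i\theta})+2\theta(1-\theta)\,s(K)\big|\le C\,\alpha\log\alpha
\qquad\text{and}\qquad
0\le 2g_4(K)-|s(K)|\le C\,\alpha\log^2\alpha\,.
\]
Neither upper bound can be replaced by~$o(\alpha\log\alpha)$. Moreover, the cobordism distance between two knots~$K,K'$ of arc index at most~$n$ is~$\frac12|s(K)-s(K')|+O(n\log^2n)$.
\end{cor}

In other words, the knots of arc index at most~$n$ form a metric space of diameter of order~$n^2$ which lies within an almost linear error of a segment.

A typical knot lies near the middle of this segment. In the \emph{random grid model} (see~\cite{EZ}), one picks independent uniform~$x_i,y_i\in[0,1]$ for~$i\in\Z/n\Z$, and joins~$(x_i,y_i)$ to~$(x_i,y_{i+1})$ to~$(x_{i+1},y_{i+1})$. The resulting diagram has about~$n^2/9$ crossings on average.

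\begin{cor}
\label{cor:random}
The expected slice genus of a random grid knot of size~$n$ is at most~$C\,n\log^2n$.
\end{cor}

The same methods apply to braids. A \emph{permutation braid} is a positive braid in which any two strands cross at most once.

\begin{cor}
\label{cor:braids}
If a braid~$\beta$ on~$n\ge2$ strands is a product of~$p$ permutation braids and inverses of permutation braids, then its closure satisfies
\[
\big|\sigma_{\widehat\beta}(e^{2\pi i\theta})+2\theta(1-\theta)\,w(\beta)\big|\le C\,p\,n\log n\,.
\]
On the other hand, there is~$c>0$ such that for infinitely many~$n$, some permutation braid on~$n$ strands satisfies~$-\sigma(\widehat\beta)\le\frac12w(\beta)-c\,n\log n$.
\end{cor}

The parabola~$2\theta(1-\theta)$ is familiar from torus links~\cite{Lit,GG05}. It also governs typical long orbits of ergodic volume-preserving flows. Gambaudo and Ghys~\cite{GG01} related the asymptotic signature of such orbits to the helicity, and Baader~\cite{Baa11} treated other concordance invariants and the slice genus in the same setting. These are the closest results that we know of. They describe a limit at the quadratic scale along almost every orbit of a fixed flow, whereas Theorem~\ref{thm} applies to every link and has an almost linear error. To our knowledge, nothing better than~$O(n^2)$ was available for general links. A comparison in a similar spirit, between the classical signature and the cusp slope of a hyperbolic knot, is due to Davies, Juh\'asz, Lackenby and Toma\v{s}ev~\cite{DJLT}.

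Corollary~\ref{cor:braids} bears on Feller's conjecture~\cite{Fel} that~$-\sigma$ exceeds half the first Betti number for non-trivial positive braid links. Greene and Liechti~\cite{GL} proved the inequality with one quarter in place of one half, and examples below the conjectured line have recently appeared in~\cite{Pre}. The corollary shows that one half is the correct asymptotic ratio whenever the average length of the Garside factors is large compared with~$n\log n$. It also shows that the inequality can fail by a margin of this order.

\medskip

The proofs go as follows. Merge sort cuts a grid diagram into pieces shaped like Young diagrams, with total perimeter~$O(n\log n)$. On each piece, Kashaev's matrix turns out to be the restriction of a tensor product of two tridiagonal matrices, and it can be diagonalized explicitly. This gives the first point. For the second one, we cut further into rectangles and reassemble them by means of Baader's scissor equivalence of torus links~\cite{Baa12}. Cutting closed braids into pieces by band moves is a standard device, see e.g.~\cite{Baa11,BK}. The knots in the third point are built from digit reversal permutations, which are classical in discrepancy theory~\cite{Mat}. They have Seifert surfaces of genus of order~$n\log n$ whose Seifert forms are biased towards positive eigenvalues.

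We do not determine the exact order of the error in Theorem~\ref{thm}~(ii): our results place it between~$n\log n$ and~$n\log^2n$.

\medskip

Section~\ref{sec:prelim} sets up the cutting procedures. The three points of Theorem~\ref{thm} are proved in the three subsections of Section~\ref{sec:proof}, and the corollaries in Section~\ref{sec:cor}.

\section{Preliminaries}
\label{sec:prelim}

We first estimate how the signature (Section~\ref{sub:local}) and the band distance (Section~\ref{sub:band}) react when a diagram is cut into pieces. The pieces that we need are described in Section~\ref{sub:Young}.

\subsection{Tangles and the Kashaev matrix}
\label{sub:local}

By a \emph{tangle} with~$k$ strands, we mean an oriented diagram of~$k$ arcs in a closed disc. A \emph{closure} of a tangle~$T$ is an oriented link diagram which coincides with~$T$ in the disc and has no crossing outside of it. We say that a link diagram or a tangle \emph{splits into}~$T_1,\dots,T_p$ if all its crossings lie in~$p$ disjoint discs, in which it restricts to the tangles~$T_1,\dots,T_p$.

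A region of a tangle~$T$ is \emph{interior} if it does not meet the boundary of the disc. We write~$\tau_T[x]$ for the sum of the matrices~\eqref{eq:tau} over the crossings of~$T$, restricted to the interior regions.

\begin{lem}
\label{lem:local}
If a link diagram~$D$ splits into tangles~$T_1,\dots,T_p$ with~$k$ strands in total, then
\[
\Big|\sign\tau_D[x]-\sum_i\sign\tau_{T_i}[x]\Big|\le 2k\,.
\]
\end{lem}

\begin{proof}
At most~$2k$ regions of~$D$ meet the boundary circles of the discs. Deleting a row and the corresponding column of a symmetric matrix changes its signature by at most one. Once these regions are deleted, what remains of~$\tau_D$ is the direct sum of the matrices~$\tau_{T_i}$ and of a zero matrix.
\end{proof}

The next fact underlies the comparison of~$\tau_D[0]$ with the Goeritz matrices in~\cite{CF}.

\begin{lem}
\label{lem:orientation}
The signature of~$\tau_T[0]$ does not depend on the orientations of the strands of~$T$.
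\end{lem}

\begin{proof}
At~$x=0$, the quadratic form of~\eqref{eq:tau} is~$\sgn(c)\big((f_l+f_r)^2-(f_t-f_b)^2\big)$, where~$f_t,f_l,f_b,f_r$ are the coordinates of the top, left, bottom and right regions. In a closure of~$T$, the top and bottom regions have the same winding number, and those of the left and right regions differ by~$2$. Multiplying the coordinate of each region of winding number~$h$ by~$(-1)^{\lfloor h/2\rfloor}$ therefore turns the form into
\[
\sgn(c)\big((f_l-f_r)^2-(f_t-f_b)^2\big)\,.
\]
Reversing one strand at~$c$ changes~$\sgn(c)$ and exchanges the two pairs of opposite regions, so it preserves this expression.
\end{proof}

\subsection{Band moves}
\label{sub:band}

The band distance satisfies the triangle inequality, and it is subadditive with respect to the split union~$\sqcup$.

\begin{lem}
\label{lem:cut}
If a link diagram~$D$ splits into tangles~$T_1,\dots,T_p$ with~$k$ strands in total, then~$d(D,\widehat T_1\sqcup\dots\sqcup\widehat T_p)\le2k$ for any closures~$\widehat T_i$.
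\end{lem}

\begin{proof}
Suppose that~$T_i$ has~$k_i$ strands. On the boundary of its disc, there are two consecutive endpoints at which the diagram points in opposite directions. A band move along the boundary arc between them removes both. After~$k_i$ such moves, the contents of the disc are split off as a particular closure~$T_i'$ of~$T_i$. Hence~$k$ moves turn~$D$ into the split union of the~$T_i'$ and of an unlink. The same~$k_i$ moves turn~$\widehat T_i$ into the split union of~$T_i'$ and of an unlink.
\end{proof}

\begin{lem}
\label{lem:genus}
Two knots~$K,K'$ cobound a connected oriented surface in~$S^3\times[0,1]$ of genus at most~$d(K,K')/2$.
\end{lem}

\begin{proof}
A sequence of~$d$ band moves traces out an oriented surface~$\Sigma$, which is built from a collar of~$K$ using~$d$ handles of index one and some handles of index zero and two. So~$H_1(\Sigma,K)$ has rank at most~$d$, and the total genus of~$\Sigma$ is at most~$d/2$. Discard the closed components, and if two components remain, join them by a tube.
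\end{proof}

\subsection{Permutation tangles and Young tangles}
\label{sub:Young}

A \emph{permutation tangle} is the diagram of a permutation braid in which each strand has been given an arbitrary orientation. Its crossings can thus be of either sign. Recall that two positive braid diagrams with the same permutation, in both of which any two strands cross at most once, are related by Reidemeister moves of the third type~\cite{EM}. These moves preserve the writhe for any choice of orientations.

Permutation tangles can be drawn as follows. Take~$k$ points in a square, with distinct abscissas and distinct heights. From each of them, draw a \emph{hook} made of a vertical ray going up to the top side and a horizontal ray going to the right side, and let vertical rays pass over horizontal ones. Read from the top side to the right side, the hooks form a permutation braid, and every permutation occurs.

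\begin{lem}
\label{lem:grid}
A link with a grid diagram of size~$n$ and writhe~$w$ is represented by a closure of a permutation tangle with~$2n$ strands whose writhe is within~$6n$ of~$w$. Conversely, a knot represented by a closure of a permutation tangle with~$k$ strands has a grid diagram of size at most~$Ck$ with the same writhe.
\end{lem}

\begin{proof}
Place the vertical segments of the grid diagram in one plane and the horizontal ones in a parallel plane below it, and perturb the~$2n$ corners into general position. Inside a thin vertical strip of the upper plane, each vertical segment is isotopic to the union of the two upward rays from its endpoints and of a small cap above the square. In the same way, replace each horizontal segment by two rays going to the right and a cap. This gives a closure of the tangle formed by the hooks of the~$2n$ corners.

If a vertical and a horizontal segment do not share a corner, then the algebraic number of crossings between them is unchanged. Each of the~$2n$ pairs which do share a corner contributes at most three crossings. This proves the first claim.

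For the converse, draw the tangle with hooks. The~$k$ closing arcs can be drawn along the top and right sides of the square, with a bounded number of horizontal and vertical segments each.
\end{proof}

Write~$[a]=\{1,\dots,a\}$. A \emph{Young diagram} is a subset~$\lambda\subset[a]\times[b]$ which contains, with each element~$(i,j)$, all~$(i',j')\in[a]\times[b]$ such that~$i'\le i$ and~$j'\le j$. Take~$a$ vertical lines, numbered from left to right, passing over~$b$ horizontal lines, numbered from top to bottom, and orient all of them arbitrarily. Restrict this picture to a staircase-shaped disc which meets each line in one segment and contains exactly the crossings indexed by~$\lambda$. We call the result a \emph{Young tangle}. It has~$a+b$ strands, and it is \emph{rectangular} if~$\lambda=[a]\times[b]$.

Set~$\varepsilon_i=1$ if the~$i^{\text{th}}$ vertical line points up and~$\varepsilon_i=-1$ otherwise. Set~$\eta_j=1$ if the~$j^{\text{th}}$ horizontal line points left and~$\eta_j=-1$ otherwise. Then the crossing~$(i,j)$ has sign~$\varepsilon_i\eta_j$.

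\begin{lem}
\label{lem:halve}
Let~$k\ge2$, and set~$k'=\lfloor k/2\rfloor$ and~$k''=\lceil k/2\rceil$.
\begin{enumerate}
\item After Reidemeister moves of the third type, a permutation tangle with~$k$ strands splits into a Young tangle with~$k$ strands and two permutation tangles with~$k'$ and~$k''$ strands.
\item A Young tangle with~$k$ strands splits into a rectangular tangle with at most~$k$ strands and two Young tangles with~$k'$ and~$k''$ strands.
\end{enumerate}
\end{lem}

\begin{proof}
For~(i), divide the strands into the first~$k'$ and the last~$k''$. First bring each group into its final internal order, and then shuffle the two groups together. Any two strands still cross at most once, so the new diagram is related to the old one by Reidemeister moves of the third type. It remains to look at the shuffle. Draw it with hooks, the heights of the points increasing from left to right within each group. The horizontal ray of a point of the first group crosses the vertical ray of a point of the second group exactly when the former point is higher than the latter, and there are no other crossings. Hence the crossings form a Young tangle with~$k$ strands.

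For~(ii), the boundary of~$\lambda$ is a lattice path with~$k=a+b$ steps from~$(a,0)$ to~$(0,b)$. Let~$(i_0,j_0)$ be the point reached after~$k'$ steps. Then~$\lambda$ is the disjoint union of the rectangle~$[i_0]\times[j_0]$, of a Young diagram with~$a-i_0$ columns and~$j_0$ rows, and of a Young diagram with~$i_0$ columns and~$b-j_0$ rows. We have~$(a-i_0)+j_0=k'$ and~$i_0+(b-j_0)=k''$.
\end{proof}

\section{Proof of Theorem~\ref{thm}}
\label{sec:proof}

We treat the signature in Section~\ref{sub:sign}, the band distance in Section~\ref{sub:dist}, and the lower bound in Section~\ref{sub:sharp}.

\subsection{The Levine-Tristram signature}
\label{sub:sign}

Fix~$\theta\in(0,1)$ and set~$x=\cos\pi\theta$. The main step is the following computation.

\begin{prop}
\label{prop:Young}
A Young tangle~$Y$ with~$k$ strands satisfies
\[
\big|\sign\tau_Y[x]-(1-2\theta)^2w(Y)\big|\le5k\,.
\]
\end{prop}

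\begin{proof}
Keep the notation of Section~\ref{sub:Young}. Label by~$(i,j)$ the region between the vertical lines~$i,i+1$ and the horizontal lines~$j,j+1$. The interior regions are indexed by the Young diagram
\[
\lambda^\circ=\{(i,j)\,:\, i,j\ge1,\ (i+1,j+1)\in\lambda\}\,.
\]
If~$\lambda^\circ$ is empty, then~$|w(Y)|\le k$ and we are done, so we assume that it is not.

Let~$M=\left(\begin{smallmatrix}x&1\\1&x\end{smallmatrix}\right)$. Index the four regions around a crossing~$c$ by the pairs in~$\{\text{west},\text{east}\}\times\{\text{north},\text{south}\}$. The matrix~$M\otimes M$ has entries~$x^2$ on the diagonal, $x$ for adjacent regions, and~$1$ for opposite regions. The regions called top and bottom in~\eqref{eq:tau} are NW and SE if~$c$ is positive, and NE and SW if~$c$ is negative. In both cases,
\[
\tau_c=\sgn(c)\,M\otimes M+(x^2-1)\,(e_{\rm NW}+e_{\rm SE}-e_{\rm NE}-e_{\rm SW})\,,
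\]
where the~$e$'s are the diagonal matrix units. An interior region occurs exactly once in each of the four positions, so the last terms cancel in the sum over all crossings. Since~$\sgn(c)=\varepsilon_i\eta_j$, we find that~$\tau_Y[x]$ is the principal submatrix of~$A\otimes A'$ indexed by~$\lambda^\circ$. Here, $A$ is the symmetric tridiagonal matrix of size~$a-1$ with
\[
A_{ii}=x(\varepsilon_i+\varepsilon_{i+1})\,,\qquad A_{i,i+1}=\varepsilon_{i+1}\,,
\]
and~$A'$ is defined in the same way from the signs~$\eta_j$.

We now diagonalize~$A$. Set~$\xi_i=\phi+\theta(\varepsilon_1+\dots+\varepsilon_i)$, with~$\phi$ a real number such that no~$\xi_i$ is an integer, and let~$s_i=\sin\pi\xi_i\neq0$. The addition formula for the sine gives
\[
\varepsilon_is_{i-1}+\varepsilon_{i+1}s_{i+1}=x(\varepsilon_i+\varepsilon_{i+1})s_i\,.
\]
With~$d_i=\varepsilon_{i+1}s_{i+1}/s_i$, this reads~$A_{ii}=d_i+1/d_{i-1}$ for~$i\ge2$. Let~$\widetilde A$ be obtained from~$A$ by replacing~$A_{11}$ with~$d_1$. Then
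\[
\widetilde A=P\operatorname{diag}(d_i)\,P^T\,,
\]
where~$P$ is the lower bidiagonal matrix with~$P_{ii}=1$ and~$P_{i+1,i}=\varepsilon_{i+1}/d_i$. Define~$\widetilde A'$, $P'$ and~$d'_j$ similarly.

A row of~$P\otimes P'$ indexed by an element of~$\lambda^\circ$ has its non-zero entries in columns indexed by~$\lambda^\circ$, because~$\lambda^\circ$ is a Young diagram. Hence the principal submatrix of~$\widetilde A\otimes\widetilde A'$ indexed by~$\lambda^\circ$ is congruent to the diagonal matrix with entries~$d_id'_j$, $(i,j)\in\lambda^\circ$. This submatrix agrees with~$\tau_Y[x]$ once the at most~$k$ indices with~$i=1$ or~$j=1$ are removed. Therefore,
\begin{equation}
\label{eq:count}
\Big|\sign\tau_Y[x]-\sum_{(i,j)\in\lambda^\circ}\sgn(d_i)\sgn(d'_j)\Big|\le2k\,.
\end{equation}

Since~$0<\theta<1$, the difference~$\lfloor\xi_{i+1}\rfloor-\lfloor\xi_i\rfloor$ is either~$0$ or~$\varepsilon_{i+1}$, and~$s_{i+1}/s_i$ is negative exactly in the second case. Writing~$\{\xi\}$ for the fractional part, we get
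\[
\sgn(d_i)=\varepsilon_{i+1}-2\big(\lfloor\xi_{i+1}\rfloor-\lfloor\xi_i\rfloor\big)
=(1-2\theta)\,\varepsilon_{i+1}+2\big(\{\xi_{i+1}\}-\{\xi_i\}\big)\,.
\]
The last term telescopes along each row of~$\lambda^\circ$. So replacing~$\sgn(d_i)$ by~$(1-2\theta)\varepsilon_{i+1}$ changes the sum in~\eqref{eq:count} by at most~$2b$. Next, replacing~$\sgn(d'_j)$ by~$(1-2\theta)\eta_{j+1}$ changes it by at most~$2a$. Finally, $\sum_{\lambda^\circ}\varepsilon_{i+1}\eta_{j+1}$ is the writhe of~$Y$ without the contribution of the first row and of the first column, and it differs from~$w(Y)$ by at most~$k$.
\end{proof}

\begin{prop}
\label{prop:perm}
Suppose that a diagram~$D$ of a link~$L$ splits into~$p$ tangles with at most~$k$ strands each, all of which are permutation tangles or mirror images of permutation tangles. Then
\[
\big|\sigma_L(e^{2\pi i\theta})+2\theta(1-\theta)\,w(D)\big|\le\tfrac72\,p\,k\,\lceil\log_2k\rceil\,.
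\]
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:halve}~(i) repeatedly. We obtain a diagram~$D'$ of~$L$ with the same writhe, which splits into Young tangles and mirror images of Young tangles with at most~$pk\lceil\log_2k\rceil$ strands in total. Switching all the crossings of a tangle changes the signs of its Kashaev matrix and of its writhe, so Proposition~\ref{prop:Young} applies to all these pieces. Together with Lemma~\ref{lem:local}, it gives
\[
\big|\sign\tau_{D'}[x]-(1-2\theta)^2w(D)\big|\le7pk\lceil\log_2k\rceil\,.
\]
The claim follows from~\eqref{eq:Kashaev}, as~$(1-2\theta)^2-1=-4\theta(1-\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}~(i)]
Combine Lemma~\ref{lem:grid} with Proposition~\ref{prop:perm} for~$p=1$ and~$k=2n$.
\end{proof}

\begin{rem}
A Lorenz link is the closure of a single shuffle. For such a braid on~$k$ strands, the same proof gives the error~$7k/2$, without a logarithm.
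\end{rem}

\subsection{The distance to torus links}
\label{sub:dist}

We write~$L\sim_kL'$ if~$d(L,L')\le Ck$. For~$a,b\in\Z$, the torus link~$T(a,b)=T(b,a)$ is positive if~$ab>0$, negative if~$ab<0$, and an unlink if~$|a|\le1$ or~$|b|\le1$.

\begin{lem}
\label{lem:rect}
Any closure of a rectangular tangle with at most~$k$ strands is~$\sim_kT(u,v)$, where~$u=\sum_i\varepsilon_i$ and~$v=\sum_j\eta_j$. The writhe of the tangle is~$uv$.
\end{lem}

\begin{proof}
Suppose that two adjacent vertical strands have opposite orientations. Perform two band moves between them, one above and one below all the horizontal strands. This creates an unknot lying over the rest of the diagram, which we remove. What is left is a closure of a rectangular tangle with two strands less and the same~$u$ and~$v$. Horizontal strands are handled in the same way.

After at most~$k$ moves, all the~$\varepsilon_i$ are equal and so are all the~$\eta_j$. The tangle is now a braid in which~$|u|$ parallel strands pass over~$|v|$ parallel strands, and its braid closure is~$T(u,v)$. By Lemma~\ref{lem:cut}, any other closure is within~$2k$ moves of this one. The statement on the writhe is clear.
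\end{proof}

A rectangular tangle splits into two rectangular tangles along any vertical line between its strands. So Lemmas~\ref{lem:cut} and~\ref{lem:rect} give
\begin{equation}
\label{eq:add}
T(u,v)\sqcup T(u',v)\sim_kT(u+u',v)\qquad\text{whenever }|u|,|u'|,|v|\le4k\,.
\end{equation}
In particular, a parameter of size at most~$4k$ can be changed by~$\pm1$ with~$O(k)$ band moves.

The next lemma is a form of Baader's scissor equivalence~\cite{Baa12}. We include a proof.

\begin{lem}
\label{lem:scissor}
If~$|u|,|v|\le k$, then~$T(u,v)\sim_kQ(uv)$. If~$|w|,|w'|\le3k^2$, then~$Q(w)\sqcup Q(w')\sim_kQ(w+w')$.
\end{lem}

\begin{proof}
We first show that if~$k$ is a power of~$2$ and~$0\le u,v\le k$, then
\begin{equation}
\label{eq:fold}
d\big(T(u,v),T(k,\lfloor uv/k\rfloor)\big)\le C_1k
\end{equation}
for an absolute constant~$C_1$. For~$k=1$, both links are unlinks. Let~$k=2h$, and write~$u=\mu h+u'$ and~$v=\nu h+v'$ with~$\mu,\nu\in\{0,1\}$ and~$0\le u',v'\le h$. By~\eqref{eq:add},
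\[
T(u,v)\sim_kT(h,\mu v+\nu u')\sqcup T(u',v')\,.
\]
By induction, $C_1h$ moves replace the last term with~$T(h,\lfloor u'v'/h\rfloor)$. Set~$m=\lfloor uv/h\rfloor\le2k$. Using~\eqref{eq:add} again, the resulting link is
\[
\sim_kT(h,m)\sim_kT(h,\lfloor m/2\rfloor)\sqcup T(h,\lfloor m/2\rfloor)\sim_kT(k,\lfloor m/2\rfloor)\,,
\]
and~$\lfloor m/2\rfloor=\lfloor uv/k\rfloor$. The total cost is at most~$C_1h+C_0k$, with~$C_0$ an absolute constant coming from~\eqref{eq:add}. So~\eqref{eq:fold} holds with~$C_1=2C_0$.

Now let~$k$ be arbitrary, and let~$\ell$ be the power of~$2$ with~$3k\le\ell<6k$. For~$|w|\le\ell^2$ and~$r=\lfloor\sqrt{|w|}\rfloor$, we have~$r\le\ell$ and~$0\le|w|-r^2\le2\ell$. Hence~\eqref{eq:fold}, its mirror image and~\eqref{eq:add} give
\[
Q(w)\sim_kT(\ell,\lfloor w/\ell\rfloor)\qquad\text{and}\qquad T(u,v)\sim_kT(\ell,\lfloor uv/\ell\rfloor)\quad\text{for }|u|,|v|\le k\,.
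\]
The first statement follows at once, and the second one follows from~\eqref{eq:add}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}~(ii)]
For a tangle~$T$, let~$\delta(T)$ be the maximum of~$d(\widehat T,Q(w(T)))$ over all closures~$\widehat T$. It is unchanged by Reidemeister moves of the third type. By Lemmas~\ref{lem:rect} and~\ref{lem:scissor}, a rectangular tangle with at most~$k$ strands has~$\delta\le Ck$. If~$T$ splits into tangles~$T_1,T_2,T_3$, each with at most~$k$ strands and at most~$k^2$ crossings, then Lemmas~\ref{lem:cut} and~\ref{lem:scissor} give
\[
\delta(T)\le\delta(T_1)+\delta(T_2)+\delta(T_3)+Ck\,.
\]
Let~$f(k)$ and~$g(k)$ be the maxima of~$\delta$ over Young tangles and over permutation tangles with~$k$ strands, respectively. We have~$f(1)=g(1)=0$, and Lemma~\ref{lem:halve} yields
\[
f(k)\le f(\lfloor k/2\rfloor)+f(\lceil k/2\rceil)+Ck\,,\qquad
g(k)\le g(\lfloor k/2\rfloor)+g(\lceil k/2\rceil)+f(k)+Ck\,.
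\]
Therefore~$f(k)\le Ck\log k$ and~$g(k)\le Ck\log^2k$.

By Lemma~\ref{lem:grid}, we get~$d(L,Q(w'))\le Cn\log^2n$ for some~$w'$ with~$|w-w'|\le6n$. Smoothing all the crossings of the standard diagram of~$Q(v)$ shows that
\begin{equation}
\label{eq:unlink}
d(Q(v),\text{unknot})\le|v|\,.
\end{equation}
Hence~$Q(w')\sim_nQ(w')\sqcup Q(w-w')\sim_nQ(w)$, which completes the proof.
\end{proof}

\subsection{Optimality of the error term}
\label{sub:sharp}

We start with a spectral property of digit reversal. Let~$m\ge1$ and~$\Omega=[b_1]\times\dots\times[b_{m+1}]$. Order this set in two ways: by the first coordinate in which two elements differ, and by the last one. The \emph{reversal} of~$\Omega$ is the permutation which passes from the first order to the second. Its \emph{inversion matrix}~$\Gamma$ has~$\Gamma_{uv}=1$ if the two orders disagree on the pair~$\{u,v\}$, and~$\Gamma_{uv}=0$ otherwise.

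\begin{lem}
\label{lem:reversal}
There is an absolute constant~$c_0>0$ with the following property. For each~$m$, if all the~$b_r$ are large enough, then~$2\Gamma=mI+Z+E$, where
\begin{enumerate}
\item $\rank E\le|\Omega|\sum_r1/b_r$;
\item $Z$ is a real symmetric matrix whose spectrum, with multiplicities, is symmetric about~$0$;
\item a proportion at least~$c_0/\sqrt m$ of the eigenvalues of~$Z$ lie in~$(-m/2,m/2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let~$J_r$ and~$S_r$ act on the~$r^{\text{th}}$ factor of~$\mathbb{C}^\Omega=\bigotimes_r\mathbb{C}^{b_r}$ by the all-ones matrix and by the matrix~$(\sgn(i-j))_{i,j}$, respectively. Suppose that~$u\neq v$ first differ in coordinate~$r$ and last differ in coordinate~$r'$. Then~$2\Gamma_{uv}=1-\sgn(u_r-v_r)\sgn(u_{r'}-v_{r'})$. Separating the cases~$r=r'$ and~$r<r'$, we obtain
\[
2\Gamma=(J_1\cdots J_{m+1}-I)-\sum_{r=1}^{m+1}(J_r-I)-\sum_{r<r'}S_rJ_{r+1}\cdots J_{r'-1}S_{r'}\,.
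\]
Let~$E$ be the sum of the terms containing some~$J_r$. Its image lies in the sum of the images of the~$J_r$, which gives~(i). The remaining terms add up to~$mI+Z$, with
\[
Z=-\sum_{r=1}^mS_rS_{r+1}\,.
\]

For each~$\zeta$ with~$\zeta^{b}=-1$, the vector~$(\zeta^j)_j$ is an eigenvector of the~$b\times b$ matrix~$(\sgn(i-j))$, with eigenvalue~$(\zeta+1)/(\zeta-1)$. So a uniformly chosen eigenvalue of~$Z$ has the law of
\[
\mathcal Z=\sum_{r=1}^mc_rc_{r+1}\,,
\]
where the~$c_r$ are independent and~$c_r$ is uniform on the numbers~$\cot\frac{(2j-1)\pi}{2b_r}$, $j\in[b_r]$. Each~$c_r$ is symmetric, and changing the signs of the~$c_r$ with~$r$ odd changes the sign of~$\mathcal Z$. This gives~(ii).

As~$\min_rb_r\to\infty$, the~$c_r$ converge in law to independent standard Cauchy variables. Since the interval in~(iii) is open, it is enough to prove~(iii) in this limit, with~$2c_0$ instead of~$c_0$. Conditionally on the~$c_r$ with~$r$ odd, $\mathcal Z$ is then a centred Cauchy variable with some scale~$\rho\le2\sum_r|c_r|$. We have~$\rho^{2/3}\le2\sum_r|c_r|^{2/3}$, and~$\E|c_r|^{2/3}$ is finite. By Markov's inequality, $\rho\le Cm^{3/2}$ with probability at least~$1/2$. On this event, the conditional probability that~$|\mathcal Z|<m/2$ is~$\frac2\pi\arctan\frac{m}{2\rho}$, which is at least a constant multiple of~$m^{-1/2}$.
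\end{proof}

We now construct a Seifert surface. Fix integers~$m,q\ge1$ and~$b\ge2$, and set
\[
N_j=b^{mj+1}\quad(0\le j\le q)\,,\qquad N=N_q\,.
\]
For~$1\le j\le q$, cut~$[N]$ into consecutive \emph{blocks} of size~$N_j$. Identify each block, in an increasing way, with~$[b]^m\times[N_{j-1}]$ endowed with its first order. Let~$\pi_j$ be the permutation of~$[N]$ which acts on each block by the reversal, and let~$\Gamma_j$ be its inversion matrix. We note two properties.
\begin{enumerate}[label=(\alph*)]
\item The first and last elements of a block of size~$N_j$ belong to no inversion of~$\pi_j$.
\item Two elements which form an inversion of~$\pi_j$ lie in different blocks of size~$N_{j-1}$.
\end{enumerate}

Take a convex polygon~$\Pi$ with vertices~$1,\dots,2N+2$, and call \emph{side~$i$} the side from vertex~$i$ to the next one. Consider the horizontal discs~$\Pi\times\{j\}$ for~$0\le j\le q$. For~$1\le j\le q$, join the discs~$\Pi\times\{j-1\}$ and~$\Pi\times\{j\}$ by the~$N+1$ vertical ribbons over the sides~$i\equiv j\pmod2$. We refer to these ribbons as \emph{stage~$j$}. The first~$N$ of them are called \emph{active} and the last one \emph{idle}. Finally, braid the active ribbons of stage~$j$ according to the permutation braid of~$\pi_j$, keeping them parallel to the lateral surface of the prism. Call the resulting surface~$F$. It is connected, and it is oriented by giving opposite orientations to consecutive discs.

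Look at the prism so that the side~$2N+2$ is at the back. The edges of the ribbons form a positive braid on~$2N+2$ strands, whose orientations alternate. Let~$T$ denote this oriented tangle. The free sides of the top and bottom discs close it up without crossings, so~$\partial F$ is a closure of~$T$.

\begin{lem}
\label{lem:reduced}
The tangle~$T$ is a permutation tangle of writhe zero.
\end{lem}

\begin{proof}
The two edges of a ribbon have opposite orientations, so each crossing of two ribbons contributes zero to the writhe. Within one stage, two strands cross at most once. It remains to show that two strands which cross in stage~$j$ have not crossed before.

The~$i^{\text{th}}$ active ribbon starts at the positions~$2i-1,2i$ in odd stages, and at the positions~$2i,2i+1$ in even stages. By~(b), there is a multiple~$i$ of~$N_{j-1}$, with~$0<i<N$, such that one of the two strands enters stage~$j$ at a position~$\le2i+1$ and the other one at a position~$\ge2i+1$. In each stage~$j'<j$, the position~$2i+1$ belongs to the active ribbon number~$i$ or~$i+1$. Since~$N_{j'}$ divides~$i$, these two ribbons cross nothing by~(a). So the strand at position~$2i+1$ has no crossing before stage~$j$, and our two strands cannot have met.
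\end{proof}

Call an~$N\times N$ matrix a \emph{staircase} if, after permuting its rows and its columns, its entries are~$1$ above the diagonal, $0$ below the diagonal, and all~$0$ or all~$1$ on the diagonal. For any integer~$R\ge1$,
\begin{equation}
\label{eq:stair}
\text{a staircase is the sum of a matrix of norm}\le R\text{ and a matrix of rank}\le N/R\,.
\end{equation}
To see this, divide the indices into consecutive groups of size~$R$, the last one being possibly smaller, and take the block diagonal part as first summand.

\begin{lem}
\label{lem:Seifert}
The group~$H_1(F)$ has rank~$qN$. In a suitable basis, and for every integer~$R\ge1$,
\[
H(\omega)=(1-\operatorname{Re}\omega)\bigoplus_{j=1}^q\Gamma_j+E'+E''\,,\qquad\text{with }\|E'\|\le8R\text{ and }\rank E''\le4qN/R\,.
\]
\end{lem}

\begin{proof}
Let~$\gamma_{j,i}$ be the cycle which goes up the~$i^{\text{th}}$ active ribbon of stage~$j$ and down the idle ribbon of that stage. These~$qN$ cycles form a basis of~$H_1(F)$. Recall that~$V-V^T$ is the intersection form of~$F$, up to a sign, and that
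\[
H(\omega)=(1-\operatorname{Re}\omega)(V+V^T)-i\operatorname{Im}\omega\,(V-V^T)\,.
\]
We describe the~$N\times N$ blocks of this matrix.

Consider first two cycles of the same stage~$j$. Project this stage and its two discs onto the boundary sphere of~$\Pi\times[j-1,j]$. The projection is an immersion whose only double points are the crossings of the ribbons, and these are positive for the upward orientation of the cores. Computing linking numbers in this projection, the contributions of the intersection points on~$F$ cancel in~$V+V^T$, and each ribbon crossing contributes~$1$. So the corresponding block of~$V+V^T$ is~$\Gamma_j$. The cycles can be drawn disjoint in the lower disc and in the idle ribbon, and then they meet in the upper disc according to the inversions of~$\pi_j$. Up to a global sign, the intersection number of~$\gamma_{j,i}$ and~$\gamma_{j,l}$ is thus~$\mathbf 1_{i<l}-\mathbf 1_{\pi_j(i)<\pi_j(l)}$. This is a difference of two staircases.

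Next, a cycle of stage~$j$ and a cycle of stage~$j+1$ can only meet in the disc~$\Pi\times\{j\}$. There, one of them is a chord from an odd side~$e<2N$ to the side~$2N+1$, and the other one is a chord from an even side~$e'\le2N$ to the side~$2N+2$. These chords cross exactly when~$e<e'$, always with the same sign. So this block of the intersection form is plus or minus a staircase. Pushing the cycles of stage~$j+1$ off~$F$ in the normal direction which points upwards along~$\Pi\times\{j\}$ separates them from the cycles of stage~$j$ by a plane. Hence one of the two corresponding blocks of~$V$ vanishes, and the other one is given by the intersection form. It follows that the~$(j,j+1)$ and~$(j+1,j)$ blocks of~$H(\omega)$ are staircases multiplied by scalars of modulus at most~$2$.

Finally, cycles of non-consecutive stages are separated by a plane, and the corresponding blocks vanish.

Therefore, $H(\omega)-(1-\operatorname{Re}\omega)\bigoplus_j\Gamma_j$ is a sum of four block matrices. Each of them has at most one non-zero block in each block row and each block column, and this block is a staircase times a scalar of modulus at most~$2$. The lemma now follows from~\eqref{eq:stair}.
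\end{proof}

\begin{prop}
\label{prop:bias}
For each~$\omega\in S^1\setminus\{1\}$, there are~$m$, $b$ and~$c>0$ such that~$\sigma_{\partial F}(\omega)\ge c\,qN$ for all~$q\ge1$.
\end{prop}

\begin{proof}
Set~$\kappa=1-\operatorname{Re}\omega>0$, $p=c_0/\sqrt m$ and~$R=\lfloor\kappa m/40\rfloor$. Choose~$m$ so large that~$R\ge1$ and~$8/R\le p/4$. Then choose~$b$ so large that~$2(m+1)/b\le p/4$ and that Lemma~\ref{lem:reversal} applies whenever all the~$b_r$ are at least~$b$.

Applying this lemma to every block of every~$\pi_j$, and using Lemma~\ref{lem:Seifert}, we can write
\[
H(\omega)=\tfrac\kappa2(mI+Z)+E'+E'''\,,\qquad\|E'\|\le8R\,,\qquad\rank E'''\le qN\Big(\frac4R+\frac{m+1}b\Big)\,.
\]
Here, $Z$ is a real symmetric matrix with symmetric spectrum, and a proportion at least~$p$ of its eigenvalues lie in~$(-m/2,m/2)$. By symmetry, the sum~$W$ of the eigenspaces of~$Z$ for eigenvalues greater than~$-m/2$ has dimension at least~$qN(1+p)/2$. A non-zero vector~$v\in W\cap\ker E'''$ satisfies
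\[
v^*H(\omega)v\ge\Big(\frac{\kappa m}4-8R\Big)|v|^2>0\,.
\]
Hence
\[
\sign H(\omega)\ge2\dim(W\cap\ker E''')-qN\ge qN\Big(p-\frac8R-\frac{2(m+1)}b\Big)\ge\frac p2\,qN\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}~(iii)]
Take~$m$ and~$b$ as in Proposition~\ref{prop:bias}. The orientations of the endpoints of~$T$ alternate around the boundary of its disc, and every component of~$\partial F$ meets this disc. As long as there are several components, two consecutive endpoints belong to different ones, and a band move between them just outside the disc gives a closure of~$T$ with one component less. So some closure of~$T$ represents a knot~$K$.

By Lemma~\ref{lem:local} and~\eqref{eq:Kashaev}, we have~$|\sigma_K(\omega)-\sigma_{\partial F}(\omega)|\le2(2N+2)$. Hence~$\sigma_K(\omega)\ge(cq-8)N$. By Lemmas~\ref{lem:reduced} and~\ref{lem:grid}, $K$ has a grid diagram of writhe zero and size at most~$CN$. Given a large~$n$, choose the largest~$q$ such that~$CN\le n$. Since~$N=b^{mq+1}$ with~$b$ and~$m$ fixed, $N$ is of order~$n$ and~$q$ is of order~$\log n$.
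\end{proof}

\section{Proof of the corollaries}
\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:knots}]
Take a grid diagram of~$K$ of size~$n$ and writhe~$w$. Rotating it by~$45$ degrees counterclockwise gives a Legendrian front for~$K$ with at most~$2n$ cusps, whose Thurston-Bennequin number is at least~$w-n$. This number is at most~$s(K)-1$~\cite{Pla,Shu}. The mirror image of~$K$ has a grid diagram of size~$n$ and writhe~$-w$, so
\begin{equation}
\label{eq:sw}
|s(K)-w|\le n\,.
\end{equation}
With~$n=\alpha$, the first inequality of the corollary follows from Theorem~\ref{thm}~(i). Theorem~\ref{thm}~(ii), together with~\eqref{eq:unlink} and Lemma~\ref{lem:genus}, gives
\begin{equation}
\label{eq:g4}
2g_4(K)\le|w|+Cn\log^2n\,.
\end{equation}
Combined with~\eqref{eq:sw} and with~$|s|\le2g_4$, this is the second inequality.

The knots of Theorem~\ref{thm}~(iii) have~$\alpha\le n$ and, by~\eqref{eq:sw}, $|s|\le n$. So for each~$\theta$, the left-hand side of the first inequality can be of order~$n\log n$. Taking~$\omega=-1$ and using~$\sigma\le2g_4$, the same holds for~$2g_4-|s|$.

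Finally, the cobordism distance between~$K$ and~$K'$ is the slice genus of~$K\#{-K'}$, where~$-K'$ is the reversed mirror image of~$K'$. This knot has arc index at most~$2n$~\cite{Cro} and Rasmussen invariant~$s(K)-s(K')$.
\end{proof}

\begin{rem}
By Theorem~\ref{thm}~(ii), any knot invariant which is Lipschitz for the cobordism distance is determined, up to~$O(\alpha\log^2\alpha)$, by~$s(K)$ and by its values on the knots~$T(r,\pm(r+1))$. For instance, the Upsilon invariant of~$T(r,r+1)$ is~$-\frac14t(2-t)r^2+O(r)$~\cite{OSS}. Hence every knot satisfies
\[
\Upsilon_K(t)=-\tfrac14\,t(2-t)\,s(K)+O(\alpha\log^2\alpha)\qquad\text{for }t\in[0,2]\,.
\]
\end{rem}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
Consider the vertical segment from~$(x_i,y_i)$ to~$(x_i,y_{i+1})$ and the horizontal segment from~$(x_{j-1},y_j)$ to~$(x_j,y_j)$. Let~$X_{ij}$ be the sign of their crossing, or~$0$ if they do not cross, so that~$w=\sum_{i,j}X_{ij}$.

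If~$j$ is at cyclic distance more than~$2$ from each of~$i,i',j'$, then exchanging~$x_{j-1}$ and~$x_j$ changes the sign of~$X_{ij}$ and preserves~$X_{i'j'}$. So~$\E(X_{ij}X_{i'j'})=0$. The same holds if~$i$ is far from the three other indices, by exchanging~$y_i$ and~$y_{i+1}$, and symmetrically for~$i'$ and~$j'$. Only~$O(n^2)$ quadruples remain, so~$\E(w^2)\le Cn^2$ and~$\E|w|\le Cn$. We conclude by~\eqref{eq:g4}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:braids}]
The first statement is a special case of Proposition~\ref{prop:perm}. For the second one, take the tangle~$T$ given by Proposition~\ref{prop:bias} for~$\omega=-1$. Let~$\beta$ be the underlying permutation braid on~$n=2N+2$ strands, with all strands oriented in the same direction. Using~\eqref{eq:Kashaev} and Lemmas~\ref{lem:local}, \ref{lem:orientation} and~\ref{lem:reduced}, we get
\[
2\sigma(\widehat\beta)+w(\beta)=\sign\tau_T[0]+O(n)=2\sigma(\partial F)+O(n)\,.
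\]
By Proposition~\ref{prop:bias}, the right-hand side is at least a constant multiple of~$n\log n$ for large~$q$.
\end{proof}

\end{document}
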